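\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lo}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\title{Finite groups of skew lines in $\PP^3$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14N20; Secondary: 20G40, 51E20}

\begin{document}

\begin{abstract}
A set of pairwise skew lines in $\PP^3$ determines a subgroup of $\PGL_2$,
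obtained by projecting the lines onto one another. We determine which finite
subgroups arise in this way over an algebraically closed field of
characteristic $p>0$. For every power $q\geq 3$ of $p$, one explicit family of
five lines over $\FF_q$ yields both $\PSL_2(\FF_q)$ and $\PGL_2(\FF_q)$, while
$q=2$ is impossible. This answers an open question from the theory of geproci
sets. For groups with a fixed point we find an obstruction, and we prove that
it is the only one. It is measured by the largest size of a planar set whose
slopes generate a given group of roots of unity. For example, if $m<p$ is even
and $m\geq4$, then $U\rtimes\mu_m$ arises exactly when the translation group
$U$ has dimension at most $m-2$ over $\FF_p(\mu_m)$.
\end{abstract}

\maketitle

\section{Introduction}

Three skew lines in $\PP^3$ give an isomorphism from the first onto the second,
namely the projection from the third. With four or more lines one can compose
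such projections and return to the starting line by a nontrivial automorphism.
The resulting groups were introduced by Chiantini, Farnik, Favacchio,
Harbourne, Migliore, Szemberg and Szpond \cite{C1} in the study of
\emph{geproci sets}, the finite sets whose general projection to a plane is a
complete intersection. Finite groups are of special interest there, since they
give finite orbits of points.

Throughout, $K$ is an algebraically closed field of characteristic $p>0$, and
$q$ denotes a power of $p$.

\begin{definition}
\label{def_group}
Let $\Lo$ be a finite set of at least three pairwise skew lines in $\PP^3_K$.
For distinct $L,L',L''\in\Lo$, the \emph{projection from $L$ to $L'$ with
center $L''$} sends $x\in L$ to the point where $L'$ meets the plane spanned by
$x$ and $L''$. The \emph{group of $\Lo$}, denoted $G_\Lo$, consists of all
compositions of projections that begin and end on a fixed line of $\Lo$. It is
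a subgroup of $\PGL_2(K)$, well defined up to conjugacy. A subgroup conjugate
to some $G_\Lo$ is called \emph{realizable}.
\end{definition}

Abelian groups of skew lines are studied in \cite{C1}. Favacchio \cite{Fav}
described $G_\Lo$ by matrices and realized cyclic groups, elementary abelian
$p$-groups, and $A_4$, $S_4$, $A_5$. He also excluded the non-abelian dihedral
groups of order prime to the characteristic. Configurations with a prescribed
group are enumerated in several cases in \cite{C2}.

Positive characteristic brings in the groups $\PSL_2(\FF_q)$ and
$\PGL_2(\FF_q)$. Problem 8.5 of the survey \cite{Sur} asks for which $q$ they
are realizable, and whether there is a uniform construction. The examples
reported there come from reduction modulo $p$ and cover certain prime values of
$q$. Our first main result (Theorem \ref{linear}) answers both questions. The
two groups are realizable if and only if $q\geq3$, and a single family of five
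lines over $\FF_q$ realizes them all. Five is the smallest possible number.

We then treat all finite subgroups of $\PGL_2(K)$, up to conjugacy and not only
up to isomorphism (Theorem \ref{main}). The delicate ones are the groups
$$G(U,m)=\{z\mapsto \zeta z+u \mid \zeta\in\mu_m,\ u\in U\}.$$
Here $p\nmid m$, the group $\mu_m\subset K^*$ consists of the $m$th roots of
unity, and $U\subset K$ is a finite-dimensional vector space over
$k_m=\FF_p(\mu_m)$. For $m=1$ every $U$ with $|U|\neq2$ occurs. For $m\geq2$ we
prove that $G(U,m)$ is realizable if and only if
$$\dim_{k_m}U\leq \nu(m)-3,$$
where $\nu(m)$ is the largest size of a planar set whose slopes have ratios
generating $\mu_m$ (Theorem \ref{affine}). This number can be found by a finite
search in the plane over $k_m$, and it is at most $(m-1)^2$. So for each
$m\geq2$ only finitely many isomorphism types occur.

We compute $\nu(m)$ for several infinite families (Theorem \ref{nu} and
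Proposition \ref{nu_general}). In particular, for $3\leq m<p$ it equals $m+1$
if $m$ is even, and it is $m$ or $m+1$ if $m$ is odd. We do not have a closed
formula for all $m$. Problem 8.5 of \cite{Sur} also asks for the projective
classification of the configurations with a given group, and that part is not
addressed here.

Section 2 recalls the matrix description and Dickson's list of finite
subgroups. Section 3 deals with groups without a fixed point, and Section 4
with the groups $G(U,m)$. In Section 5 we estimate $\nu(m)$ and state the
classification. Section 6 lists the questions that remain.

\section{Skew lines and sets of matrices}

Write $K^4=K^2\oplus K^2$ and let $L_\infty=\PP(0\oplus K^2)$. The lines skew to
$L_\infty$ are the graphs $L_A=\PP\{(v,Av)\}$ of $2\times2$ matrices $A$. Two
of them, $L_A$ and $L_B$, are skew exactly when $A-B$ is invertible.

Call a finite set $\M$ of at least two matrices \emph{admissible} if the
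difference of any two distinct members is invertible. Every configuration of
skew lines is projectively equivalent to
$\Lo(\M)=\{L_\infty\}\cup\{L_A\mid A\in\M\}$ for an admissible $\M$. Writing
$[A]$ for the class of $A$ in $\PGL_2(K)$, we put
$$\Gamma(\M)=\big\langle\, [C-D]^{-1}[A-B] \ \big|\ A,B,C,D\in\M,\ A\neq B,\ C\neq D\,\big\rangle .$$
We call $\M$ \emph{normalized} if it contains $0$ and $I$. In that case
$\Gamma(\M)$ is generated by the classes $[A-B]$.

The following description is due to Favacchio \cite{Fav}. We include the short
proof.

\begin{lemma}
\label{matrices}
The group of $\Lo(\M)$ is $\Gamma(\M)$. A subgroup of $\PGL_2(K)$ is realizable
if and only if it equals $\Gamma(\M)$ for some normalized admissible $\M$.
\end{lemma}

\begin{proof}
Replacing $\M$ by $P\M+Q$ with $P$ invertible does not change $\Gamma(\M)$, and
it moves $\Lo(\M)$ by a projective transformation. So we may assume that $\M$
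is normalized.

Identify each $L_A$ with $\PP^1$ through the first summand of $K^4$, and
$L_\infty$ through the second. The quotient map of $K^4$ by the graph of $C$ is
$(v,w)\mapsto w-Cv$. Hence the projection from $L_A$ to $L_B$ with center $L_C$
is $[B-C]^{-1}[A-C]$, and the projection from $L_A$ to $L_\infty$ with center
$L_C$ is $[A-C]$. Projections with center $L_\infty$ are the identity, and so
is the projection from $L_I$ to $L_\infty$ with center $L_0$. Thus our
identifications are themselves compositions of projections, and the group is
generated by the classes $[A-C]$.

The second statement follows, since conjugating a normalized $\M$ conjugates
$\Gamma(\M)$.
\end{proof}

For $\M=\{0,I,A\}$ the group is generated by $[A]$ and $[A-I]$, which commute.
So a non-abelian group needs at least five lines.

We use Dickson's classification in the following form (see \cite{Di,Fab}).

\begin{theorem}[Dickson]
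\label{dickson}
Every finite subgroup of $\PGL_2(K)$ is conjugate to one of the following:

{\rm(a)} a group $G(U,m)$;

{\rm(b)} a dihedral group $\{z\mapsto\zeta z^{\pm1}\mid\zeta\in\mu_m\}$, with
$m\geq2$ and $p\nmid m$;

{\rm(c)} for $p$ odd, a group isomorphic to $A_4$, $S_4$ or $A_5$;

{\rm(d)} $\PSL_2(\FF_q)$ or $\PGL_2(\FF_q)$.

\noindent For $p$ odd, each of the three groups in {\rm(c)} forms a single
conjugacy class of subgroups.
\end{theorem}

\section{Realization of groups without a fixed point}

We begin with an obstruction. It extends the exclusion of dihedral groups in
\cite{Fav} to all characteristics.

\begin{lemma}
\label{swap}
If a realizable group preserves a set of two points of $\PP^1$, then it fixes
both. In particular, groups of order $2$, the groups in Theorem
{\rm\ref{dickson}(b)}, and $\PSL_2(\FF_2)=\PGL_2(\FF_2)$ are not realizable.
\end{lemma}

\begin{proof}
Let the two points be $0$ and $\infty$, and write the group as $\Gamma(\M)$
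with $\M$ normalized. For $A\in\M\setminus\{0,I\}$, each of $A$ and $A-I$ is
diagonal or antidiagonal. If $A$ were antidiagonal, all four entries of $A-I$
would be nonzero. So all members of $\M$ are diagonal, and $\Gamma(\M)$ fixes
$0$ and $\infty$.

Each of the listed groups has an orbit of size two. For $\PGL_2(\FF_2)$ it is
$\FF_4\setminus\FF_2$.
\end{proof}

All the other groups of type (d) occur.

\begin{theorem}
\label{linear}
Let $q\geq3$. Choose $a\in\FF_q\setminus\{0,1\}$ with $\FF_p(a)=\FF_q$, for
instance a generator of $\FF_q^*$. For $t\in\FF_q^*$ put
$$A=\begin{pmatrix}a&1\\0&a\end{pmatrix},\qquad
B=\begin{pmatrix}a&0\\t&a\end{pmatrix}.$$
Then the five lines $L_\infty,L_0,L_I,L_A,L_B$ are pairwise skew. Their group
is $\PSL_2(\FF_q)$ if $t$ is a square in $\FF_q$, and $\PGL_2(\FF_q)$
otherwise.

Consequently $\PSL_2(\FF_q)$ and $\PGL_2(\FF_q)$ are realizable if and only if
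$q\geq3$.
\end{theorem}

\begin{proof}
The determinants of $A$, $B$, $A-I$, $B-I$, $A-B$ are
$$a^2,\quad a^2,\quad (a-1)^2,\quad (a-1)^2,\quad t.$$
So the lines are skew and their group $G$ lies in $\PGL_2(\FF_q)$. It lies in
$\PSL_2(\FF_q)$ exactly when $t$ is a square.

We claim that $|G|\geq|\PSL_2(\FF_q)|$. The classes $[A]$ and $[A-I]$ are the
translations by $1/a$ and $1/(a-1)$. The ratio $c=a/(a-1)$ of these two numbers
generates $\FF_q$ over $\FF_p$. The only fixed point of $[A]$ is $\infty$, and
$[B]$ moves it. So $G$ is not of type (a) in Theorem \ref{dickson}. By Lemma
\ref{swap} it is not of type (b).

Suppose $G$ is of type (c). Since $p$ divides $|G|$, either $p=3$, or $p=5$ and
$G\cong A_5$. In both cases a Sylow $p$-subgroup has order $p$. Hence
$c\in\FF_p$ and $q=p$. The claim holds because $|\PSL_2(\FF_3)|=12$ and
$|\PSL_2(\FF_5)|=60$.

Suppose $G$ is conjugate to $\PSL_2(\FF_{q'})$ or $\PGL_2(\FF_{q'})$. Then the
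translations in $G$ form a one-dimensional $\FF_{q'}$-subspace of $K$. Hence
$c\in\FF_{q'}$ and $q'\geq q$, which again gives the claim.

If $q$ is even, then $\PSL_2(\FF_q)=\PGL_2(\FF_q)$ and we are done. If $q$ is
odd, then $G$ has index at most $2$ in $\PGL_2(\FF_q)$. It therefore contains
all elements of order $p$, and these generate $\PSL_2(\FF_q)$. The determinants
now decide between the two groups. The case $q=2$ is excluded by Lemma
\ref{swap}.
\end{proof}

The polyhedral groups were realized in \cite{Fav}. We need configurations that
work for every odd $p$, including $p=3$ and $p=5$.

\begin{proposition}
\label{polyhedral}
If $p$ is odd, each of $A_4$, $S_4$, $A_5$ is the group of five skew lines.
\end{proposition}

\begin{proof}
Let $\tau=(1+\sqrt5)/2$ and $R=\ZZ[\frac12,\tau]$, and let $\HH_R$ be the ring
of Hamilton quaternions with coordinates in $R$. The group $\HH_R^*/R^*$ embeds
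in $SO(3)$. Consider the three sets $\{0,1,A,B\}\subset\HH_R$ given by
$$\begin{array}{lll}
(1)& A=\frac12(1+i+j+k),& B=\frac12(1+i+j-k);\\[3pt]
(2)& A=i,& B=j;\\[3pt]
(3)& A=\frac12(\tau+\tau^{-1}i+j),& B=\frac12(\tau-\tau^{-1}i+j).
\end{array}$$
Every difference of distinct members has norm $1$, $2$ or $\tau^{-2}$, so it is
a unit of $\HH_R$. Let $H\subset SO(3)$ be the group generated by the classes
of the differences.

In case (1) all differences are Hurwitz units. The classes of $A$ and $A-B=k$
have orders $3$ and $2$, so $H$ is the tetrahedral group.

In case (2) all differences give rotations of the standard cube. The classes of
$i-1$ and $j-1$ are quarter turns about different axes, so $H$ is the
octahedral group.

For case (3), recall that a binary icosahedral group is formed by the $24$
Hurwitz units and the $96$ quaternions obtained from
$\frac12(\tau,\tau^{-1},1,0)$ by sign changes and even permutations. It
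contains $A$, $B$ and
$$\tau(A-1)=\tfrac12(-\tau^{-1}+i+\tau j),\quad
\tau(B-1)=\tfrac12(-\tau^{-1}-i+\tau j),\quad \tau(A-B)=i.$$
The classes of $A$ and $B$ are rotations of order $5$ about different axes, so
$H$ is the icosahedral group.

Since $p$ is odd, there is a ring homomorphism $R\to K$, and
$\HH_R\otimes_RK$ is the algebra of $2\times2$ matrices over $K$. The image of
$\{0,1,A,B\}$ is a normalized admissible set $\M$, and $\Gamma(\M)$ is a
quotient of $H$. Every nontrivial normal subgroup of $H$ contains the class of
$i$. The image of $i$ is not scalar, as $ij=-ji$. Hence $\Gamma(\M)\cong H$.
\end{proof}

\section{Realization of groups with a fixed point}

If $\M$ is normalized and $\Gamma(\M)$ fixes $\infty$, then all members of $\M$
are upper triangular. We write
$$T(x,y,b)=\begin{pmatrix}y&b\\0&x\end{pmatrix}.$$
For $xy\neq0$ this matrix acts by $z\mapsto (yz+b)/x$.

The problem now becomes one about slopes in an affine plane. Our examples use
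the classical group law on a cubic consisting of a conic and a line (see
\cite[Section 5]{Yu}). If the line is at infinity, the slope of a chord is
given by the sum of the parameters of its endpoints on a parabola, and by their
product on a hyperbola. The parabola settles the case $m=1$.

\begin{proposition}
\label{translations}
Let $U$ be a finite additive subgroup of $K$. Then $G(U,1)$ is realizable if
and only if $|U|\neq2$.
\end{proposition}

\begin{proof}
The trivial group is the group of three lines, and $|U|=2$ is excluded by Lemma
\ref{swap}. For $|U|\geq3$ take $\M=\{T(s,s,s^2)\mid s\in U\}$. If $s\neq t$,
the difference of the corresponding matrices is invertible and acts as the
translation by $s+t$. So $\Gamma(\M)\subset G(U,1)$. Given $u\in U\setminus\{0\}$,
choose $s\in U\setminus\{0,u\}$. Then $u=(s+u)-(s+0)$ shows that the
translation by $u$ lies in $\Gamma(\M)$.
\end{proof}

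\begin{definition}
\label{def_nu}
Let $m\geq2$ be prime to $p$. An \emph{$m$-set} is a finite set $S\subset K^2$
such that

(i) distinct points of $S$ differ in both coordinates;

(ii) the ratios of the slopes of the lines joining pairs of points of $S$
generate the group $\mu_m$.

\noindent We denote by $\nu(m)$ the largest size of an $m$-set, and put
$\nu(m)=0$ if there is none.
\end{definition}

Translating and rescaling the coordinates, we may assume that an $m$-set
contains $(0,0)$ and $(1,1)$. We then call it \emph{normalized}. All slopes of a
normalized $m$-set lie in $\mu_m$. The next lemma shows in particular that
$\nu(m)$ is finite and depends only on $m$ and $p$.

\begin{lemma}
\label{rational}
A normalized $m$-set is not collinear and is contained in $k_m^2$. There are no
$2$-sets.
\end{lemma}

\begin{proof}
A collinear set has only one slope, so it violates (ii). A triangle has three
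slopes, so $m\geq3$.

A point of $S$ off the diagonal is the intersection of two distinct lines, one
through $(0,0)$ and one through $(1,1)$, with slopes in $k_m$. Hence it lies in
$k_m^2$. Fix one such point $P$. A point of $S$ on the diagonal is the
intersection of the diagonal and a line through $P$ with slope in $k_m$, so it
lies in $k_m^2$ too.
\end{proof}

\begin{theorem}
\label{affine}
For $m\geq2$, the group $G(U,m)$ is realizable if and only if
$\dim_{k_m}U\leq\nu(m)-3$. Every configuration $\Lo$ realizing it satisfies
$$\dim_{k_m}U+4\leq|\Lo|\leq\nu(m)+1.$$
\end{theorem}

\begin{proof}
Suppose $G(U,m)=\Gamma(\M)$ with $\M$ normalized. The members of $\M$ have the
form $T(x,y,b)$. Their differences are invertible, so the points $(x,y)$ form a
set $S$ with $|S|=|\M|$ that satisfies (i). The slopes of $S$ are the
multipliers of the generators of $\Gamma(\M)$, and one of them equals $1$. Thus
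$S$ is a normalized $m$-set and $|\M|\leq\nu(m)$.

Regard $b$ as a function on $S$. It vanishes at $(0,0)$ and $(1,1)$.
Conjugating $\M$ by the translation by $\beta$ replaces $b$ by $b+\beta(y-x)$
and does not change the translation subgroup $U$. We may therefore assume that
$b$ also vanishes at a point of $S$ off the diagonal. Let $W$ be the
$k_m$-span of the values of $b$. Then $\dim_{k_m}W\leq|S|-3$. By Lemma
\ref{rational} all generators of $\Gamma(\M)$ lie in $G(W,m)$, so $U\subset W$.
As $|\Lo(\M)|=|S|+1$, this proves both inequalities and the necessity of the
condition.

Conversely, suppose $\dim_{k_m}U\leq\nu(m)-3$. Take a normalized $m$-set $S$ of
size $\nu(m)$ and a point $P\in S$ off the diagonal. Choose a function
$b\colon S\to U$ that vanishes at $(0,0)$, $(1,1)$ and $P$, and whose values
span $U$ over $k_m$. Put
$$\M=\{T(x,y,b(x,y))\mid(x,y)\in S\}.$$
This set is admissible and normalized. By Lemma \ref{rational} we have
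$\Gamma(\M)\subset G(U,m)$, and by (ii) every element of $\mu_m$ occurs as a
multiplier. So the translations in $\Gamma(\M)$ form a $k_m$-subspace
$U'\subset U$, and it remains to prove $U'=U$.

Take $g\in\Gamma(\M)$ whose multiplier generates $\mu_m$, and let $\gamma\in K$
be its fixed point. The group $\Gamma(\M)$ is generated by $g$ and $U'$. Hence
each of its elements $z\mapsto\zeta z+u$ satisfies
$u\equiv\gamma(1-\zeta)\pmod{U'}$. Apply this to the class of a nonzero member
of $\M$ and multiply by $x\in k_m$. We get
$$b(x,y)\equiv\gamma(x-y)\pmod{U'}\qquad\text{for all }(x,y)\in S.$$
At $P$ the left side is zero and $x-y\in k_m^*$, so $\gamma\in U'$. Then all
values of $b$ lie in $U'$, and $U'=U$.
\end{proof}

\section{Slopes that are roots of unity; the classification}

We first collect elementary bounds. The example in part (iii), the graph of a
field automorphism, is familiar from the direction problem over finite fields
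\cite{Re}.

\begin{proposition}
\label{nu_general}
Let $m\geq3$ be prime to $p$.

{\rm(i)} We have $\nu(m)\geq m$. If $m$ is even or $p=2$, then $\nu(m)\geq m+1$.

{\rm(ii)} We have $\nu(m)\leq\min\{|k_m|,(m-1)^2\}$.

{\rm(iii)} If $m=(q^h-1)/(q-1)$ with $h\geq2$, then $\nu(m)=q^h$. In particular
the bound $(m-1)^2$ is attained for $m=q+1$.

{\rm(iv)} We have $\nu(3)=4$ if $p=2$, and $\nu(3)=3$ if $p\geq5$.
\end{proposition}

\begin{proof}
(i) Take the points $(s,-1/s)$ with $s\in\mu_m$. The chord with parameters $s$
and $t$ has slope $1/(st)$. Since $m\geq3$, the ratios of these slopes generate
$\mu_m$. The line from the origin to $(s,-1/s)$ has slope $-1/s^2$, so the
origin may be added if $-1\in\mu_m$.

(ii) The points of a normalized $m$-set $S$ have distinct first coordinates,
and these lie in $k_m$ by Lemma \ref{rational}. This is the first bound. Next
let $\ell$ be a line through two points of $S$, and take a point of $S$ off
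$\ell$. The lines joining it to the points of $S\cap\ell$ have distinct slopes,
all different from that of $\ell$. So $|S\cap\ell|\leq m-1$. At most $m$ lines
through a given point of $S$ cover $S$, whence $|S|\leq1+m(m-2)=(m-1)^2$.

(iii) The slopes of $\{(s,s^q)\mid s\in\FF_{q^h}\}$ are the $(q-1)$th powers in
$\FF_{q^h}^*$, and these form $\mu_m$. So $\nu(m)\geq q^h$. The opposite
inequality follows from (ii), since $k_m\subset\FF_{q^h}$.

(iv) By (i) and (ii) we have $3\leq\nu(3)\leq4$, with $\nu(3)=4$ if $p=2$. In a
$3$-set with four points no three are collinear, by the proof of (ii). The six
joining lines then form three parallel pairs. So the set is a parallelogram
with parallel diagonals, which forces $p=2$.
\end{proof}

For $m<p$ the hyperbola is optimal or within one point of optimal. The proof
uses the interpolation identity that also underlies the work of Hanson and
Petridis \cite{HP} on sumsets in groups of roots of unity.

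\begin{theorem}
\label{nu}
Let $m\geq3$, and suppose that $p$ divides none of the binomial coefficients
$\binom mr$, $0\leq r\leq m$. This holds, for instance, if $m<p$ or $m=q-1$.
Then
$$m\leq\nu(m)\leq m+1,$$
and $\nu(m)=m+1$ if $m$ is even or $p=2$.
\end{theorem}

\begin{proof}
By Proposition \ref{nu_general}(i) only the upper bound is needed. Let
$S=\{(x_i,y_i)\mid 1\leq i\leq n\}$ be a normalized $m$-set with $n\geq m+2$,
and let $\zeta_{ij}=(y_i-y_j)/(x_i-x_j)\in\mu_m$ be its slopes. Then
\begin{equation}
\label{powers}
(x_i-x_j)^m=(y_i-y_j)^m\qquad\text{for all }i,j.
\end{equation}

Fix a set $J$ of $m+1$ indices and consider the matrix
$E=\big((x_i-x_j)^m\big)_{i,j\in J}$. By the binomial theorem, $E$ is the
product of the three matrices
$$\big(x_i^r\big)_{i,r},\qquad
\operatorname{diag}\Big(\tbinom mr\Big)_r,\qquad
\big((-x_j)^{m-r}\big)_{r,j},$$
where $0\leq r\leq m$. The outer factors are Vandermonde matrices with distinct
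nodes, up to the order of the rows. The middle factor is invertible by
hypothesis. So $E$ is invertible.

For $i\in J$ put $\lambda_i=\prod_{l\in J\setminus\{i\}}(x_i-x_l)^{-1}$. By
Lagrange interpolation, $\sum_{i\in J}\lambda_iF(x_i)$ is the coefficient of
$X^m$ in $F$, for every polynomial $F(X)$ of degree at most $m$. Taking
$F=(X-x_j)^m$ gives
$$\sum_{i\in J}\lambda_iE_{ij}=1\qquad\text{for all }j\in J.$$
By \eqref{powers}, the numbers $\prod_{l\in J\setminus\{i\}}(y_i-y_l)^{-1}$
solve the same linear system. Its solution is unique, and therefore
\begin{equation}
\label{product}
\prod_{l\in J\setminus\{i\}}\zeta_{il}=1\qquad\text{for all }i\in J.
\end{equation}

Now let $j,j'\neq1$ be distinct indices. Since $n\geq m+2$, there is a set $J_0$
of $m$ indices that contains $1$ and contains neither $j$ nor $j'$. Comparing
\eqref{product} for $J_0\cup\{j\}$ and $J_0\cup\{j'\}$, with $i=1$, we obtain
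$\zeta_{1j}=\zeta_{1j'}$. Thus $S$ is collinear, contrary to Lemma
\ref{rational}.
\end{proof}

\begin{remark}
\label{ungar}
Theorem \ref{nu} is an analogue of Ungar's theorem \cite{Un}. That theorem says
that a non-collinear set in the real plane with at most $m$ directions has at
most $m+1$ points if $m$ is even, and at most $m$ points if $m$ is odd.
Proposition \ref{nu_general}(iii) shows that some hypothesis on $m$ and $p$ is
necessary.
\end{remark}

We can now go through Dickson's list.

\begin{theorem}
\label{main}
A finite subgroup of $\PGL_2(K)$ is realizable if and only if it is conjugate
to one of the following:

{\rm(i)} $G(U,1)$ with $|U|\neq2$;

{\rm(ii)} $G(U,m)$ with $m\geq3$ and $\dim_{k_m}U\leq\nu(m)-3$;

{\rm(iii)} for $p$ odd, a subgroup isomorphic to $A_4$, $S_4$ or $A_5$;

{\rm(iv)} $\PSL_2(\FF_q)$ or $\PGL_2(\FF_q)$ with $q\geq3$.

\noindent In cases {\rm(iii)} and {\rm(iv)} the least number of lines in a
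realization is five.
\end{theorem}

\begin{proof}
Type (a) of Theorem \ref{dickson} is covered by Proposition \ref{translations}
and Theorem \ref{affine}, where $\nu(2)=0$ by Lemma \ref{rational}. Type (b) is
excluded by Lemma \ref{swap}. Type (c) is covered by Proposition
\ref{polyhedral} and the uniqueness of the conjugacy classes. Type (d) is
Theorem \ref{linear}. The groups in (iii) and (iv) are non-abelian, so four
lines do not suffice.
\end{proof}

Inserting the values of $\nu$ gives explicit criteria.

\begin{corollary}
\label{explicit}
Let $d=\dim_{k_m}U$.

{\rm(i)} If $4\leq m<p$ and $m$ is even, then $G(U,m)$ is realizable if and only
if $d\leq m-2$.

{\rm(ii)} If $3\leq m<p$ and $m$ is odd, then $G(U,m)$ is realizable for
$d\leq m-3$ and is not realizable for $d\geq m-1$.

{\rm(iii)} If $q\geq4$, then $G(U,q-1)$ is realizable if and only if
$d\leq q-3$. In particular, the full affine group of $\FF_q$ is realizable if
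and only if $q\geq4$.

{\rm(iv)} The group $G(U,q+1)$ is realizable if and only if $d\leq q^2-3$.

{\rm(v)} A non-abelian group $G(U,3)$ is realizable if and only if $p=2$ and the
group is isomorphic to $A_4$.
\end{corollary}

\section{Open problems}

For $m<p$, Corollary \ref{explicit} makes the criterion of Theorem \ref{main}
explicit except when $m\geq5$ is odd and $d=m-2$. This case amounts to the
parity statement in Ungar's theorem.

\medskip
{\bf Problem 1}. Is $\nu(m)=m$ for every odd $m$ with $3\leq m<p$?

\medskip
{\bf Problem 2}. Determine $\nu(m)$ when $p$ divides some of the binomial
coefficients $\binom mr$. Does every $m$-set with many more than $m$ points come
essentially from the graph of a field automorphism?

\medskip
{\bf Problem 3}. For $q$ odd, what is the largest number of skew lines whose
group is $\PSL_2(\FF_q)$?

\end{document}
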